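# A short proof that smooth curves specialize to extremal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartshorne, Lella and Schlesinger proved that a locally Cohen–Macaulay space curve satisfying a secant condition (∗) specializes to an extremal curve. They also proved that (∗) detects the components of the Hilbert scheme that contain an extremal curve. We give a short proof of both statements, in every characteristic. Projection from a line turns a curve of degree $d$ into a rank $d$ bundle of algebras on $\mathbb P^1$. Condition (∗) makes $1,y,\dots,y^{d-2}$ span a subbundle, and the specialization is given by the Rees algebra of the resulting flag.

## 1. Introduction

We work over an algebraically closed field $k$ of any characteristic. A *curve* is a closed subscheme of $\mathbb P^3$ of pure dimension one without embedded points. Let $H_{d,g}$ be the Hilbert scheme of curves of degree $d$ and arithmetic genus $g$. Put
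$$a=\tfrac12(d-2)(d-3)-g,\qquad \rho(n)=\max\bigl\{0,\ \min\{n+a,\ a,\ a+d-2-n\}\bigr\}.$$
A non-planar curve $C$ has $a\ge0$ [H2] and $h^1(\mathcal I_C(n))\le\rho(n)$ for all $n$ [MP1, N]. A curve is *extremal* if it is planar, or if $a\geq 0$ and $h^1(\mathcal I_C(n))=\rho(n)$ for all $n$. Martin-Deschamps and Perrin [MP2] showed that the extremal curves form an irreducible component of $H_{d,g}$.

For a line $N$ in a plane $K$, write $(jN)_K$ for the divisor $jN$ of $K$. A curve $C$ satisfies **condition (∗)** if there is a point $p\in\mathbb P^3$ such that:

1. every line $N$ through $p$ has $\deg(C\cap N)\le2$, with equality for only finitely many $N$;
2. each line $N$ through $p$ with $\deg(C\cap N)=2$ lies in a plane $K$ with $\deg(C\cap(2N)_K)\le3$.

**Theorem** (Hartshorne–Lella–Schlesinger [HLS, Theorem 3.3]).

**(a)** *An irreducible component $V$ of $H_{d,g}$ contains an extremal curve if and only if a general curve of $V$ satisfies* (∗).

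**(b)** *If $C$ satisfies* (∗), *there is a flat family of curves $\{C_t\}_{t\in\mathbb A^1}$ such that $C_1=C$, each $C_t$ with $t\ne0$ is the image of $C$ under an automorphism of $\mathbb P^3$, and $C_0$ is extremal.*

Every smooth irreducible curve satisfies (∗). Indeed, choose $p$ so that projection from $p$ is birational onto a nodal plane curve [H1, IV.3.10]. For each secant through $p$, take a plane $K$ containing the secant and neither of the two tangent lines.

### Earlier work

Lella and Schlesinger [LS] constructed the specialization for general unions of disjoint lines on a smooth quadric, using initial ideals for the weight $(d,2,1,1)$. The full theorem was proved in [HLS], and I know of no other proof. That proof places $C$ on a monoid surface with initial form $xG-y^{d-1}F$. Most of the work goes into showing that the binary forms $F$ and $G$ have no common zero.

### What is new

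The contribution of this note is a simpler proof of the whole theorem. It restates (∗) as a rank condition (Lemma 1) and constructs the family as a Rees algebra (Proposition 4). The main steps of [HLS] are replaced as follows.

| In [HLS] | Here |
|---|---|
| A vanishing theorem and a dimension count produce the monoid surface (Lemma 3.4). | No surface is needed. The forms $F,G$ are the images of $x,y^{d-1}$ in a line bundle. |
| An auxiliary degeneration, its scheme of embedded points, and plane sections of the surface show that $F,G$ are coprime (Steps 3–6). | A proper subalgebra cannot contain both generators $x$ and $y$. |
| Plane sections of $C$ are treated case by case, using a classification of ideals in $k[[x,y]]$ (Step 6, Lemma 3.5). | The Jordan form of multiplication by $y$ covers all cases. |
| Embedded points in the limit are excluded by comparison with a separately constructed multiple line (Propositions 2.9–2.11). | The limit is finite and flat over $\mathbb P^1$ by construction. |
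| Part (a) uses the classification of ideals of extremal curves from [MP2] (Step 2). | Two values of $\rho$ suffice (Lemma 5). |

Part (b) and the "if" half of (a) are proved from the definitions. For the "only if" half we quote two classical facts, both of which [HLS] also uses.

**Fact A** [H2]. A curve of degree $e$ has genus at most $\frac12(e-1)(e-2)$, with equality if and only if it is planar.

**Fact B** ([Eg], [H2]; see [H3, §§2.2–2.3]). If $d\geq 2$ and $a=0$, then $H_{d,g}$ is irreducible.

Several ideas are borrowed. The one-parameter group, and hence the limit curve, is that of [LS] and [HLS]. In the special case treated in [LS], $F$ and $G$ appear as Vandermonde-type determinants. The choice of the line $M$ in Lemma 1 is from [HLS, Step 3]. Pushing $\mathcal O_C$ forward to a line is the idea behind the spectrum of a curve [S]. The Rees algebra of a filtration is a standard construction [Ei, §6.5].

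Lines are extremal and satisfy (∗), so **we assume $d\ge2$ from now on**.

## 2. Condition (∗) as a rank condition

Given coordinates $x,y,z,w$, let $p=(1:0:0:0)$ and let $M$ be the line $z=w=0$. Suppose that $C\cap M=\emptyset$. Then
$$\pi=(z:w)\colon C\to\mathbb P^1$$
is affine and proper, hence finite. Write $\mathcal O=\mathcal O_{\mathbb P^1}$ and $\mathcal A=\pi_*\mathcal O_C$. Since $C$ has no isolated or embedded points, $\mathcal A$ is torsion-free. Since $\chi(\mathcal A(n))=dn+1-g$, it is a vector bundle of rank $d$.

The coordinates $x,y$ are sections of $\mathcal A(1)$. On each of the two *charts* $z=1$ and $w=1$ of $\mathbb P^1$, they become functions that generate $\mathcal A$ as an $\mathcal O$-algebra.

We identify the points of $\mathbb P^1$ with the planes $K\supset M$. The fibre of $\mathcal A$ at $K$ is the $d$-dimensional algebra $A_K=H^0(\mathcal O_{C\cap K})$. Let $\delta(K)$ be the codimension in $A_K$ of the subalgebra $k[y]$. Equivalently, $\delta(K)$ is the dimension of the fibre at $K$ of the cokernel of
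$$(1,y,\dots,y^{d-1})\colon\ \bigoplus_{i=0}^{d-1}\mathcal O(-i)\longrightarrow\mathcal A.\tag{1}$$
So if $\delta$ vanishes at one point, it vanishes at all but finitely many.

**Definition.** The coordinates are *adapted* to $C$ if $C\cap M=\emptyset$ and $\delta(K)\le1$ for all $K\supset M$. They are *strictly adapted* if, in addition, $\delta(K)=0$ for some $K$.

**Lemma 1.** *A curve satisfies* (∗) *if and only if it has strictly adapted coordinates.*

*Proof.* Call a line $N$ a *secant* if $p\in N$ and $\deg(C\cap N)\ge2$.

Suppose that $C\cap M=\emptyset$, and fix $K\supset M$. The lines of $K$ through $p$ other than $M$ are the lines $N_\lambda=\{y=\lambda\}$, for $\lambda\in k$. Let $m_1(\lambda)\ge m_2(\lambda)\ge\cdots$ be the sizes, padded with zeros, of the Jordan blocks with eigenvalue $\lambda$ of multiplication by $y$ on $A_K$. The minimal polynomial of $y$ has degree $\sum_\lambda m_1(\lambda)$. Therefore
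$$\delta(K)=\sum_\lambda\sum_{i\ge2}m_i(\lambda),\qquad 
\deg\bigl(C\cap(jN_\lambda)_K\bigr)=\dim A_K/(y-\lambda)^j=\sum_i\min\{j,m_i(\lambda)\}.$$
Thus $N_\lambda$ is a secant exactly when $m_2(\lambda)\geq1$. The two conditions $\deg(C\cap N_\lambda)=2$ and $\deg(C\cap(2N_\lambda)_K)\le3$ together say that $m_2(\lambda)=1$ and $m_3(\lambda)=0$. Hence:

- $\delta(K)=0$ if and only if $K$ contains no secant;
- $\delta(K)=1$ if and only if $K$ contains exactly one secant $N$, and this secant has $\deg(C\cap N)=2$ and $\deg(C\cap(2N)_K)\le3$.

Every line through $p$ lies in some $K\supset M$. So strictly adapted coordinates give (∗).

Conversely, suppose that (∗) holds at a point $p$. Then $p\notin C$, since otherwise the infinitely many lines joining $p$ to other points of $C$ would all be secants. Call a plane $K$ *bad* if it contains two secants, or if it contains a secant $N$ with $\deg(C\cap(2N)_K)\ge4$. For a fixed secant $N$, this degree is upper semicontinuous on the pencil of planes through $N$, and it is at most $3$ for some plane. So there are only finitely many bad planes.

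A general line $M$ through $p$ therefore misses $C$ and lies in no bad plane. Choose coordinates with this $p$ and $M$. By the two statements above, $\delta\le1$ everywhere, and $\delta=0$ except at the finitely many planes through $M$ that contain a secant. ∎

**Corollary 2.** *Condition* (∗) *is open on $H_{d,g}$.*

*Proof.* Fix coordinates, and let $U\subset H_{d,g}$ be the open set of curves missing $M$. The universal curve over $U$ is finite over $\mathbb P^1\times U$. So the map (1) is defined over $\mathbb P^1\times U$ and commutes with base change, and $\delta$ is upper semicontinuous there.

The projection $\mathbb P^1\times U\to U$ is both open and closed. Hence the image of $\{\delta=0\}$ minus the image of $\{\delta\ge2\}$ is open. This is the set of curves to which the coordinates are strictly adapted. Now take the union over all coordinate systems and apply Lemma 1. ∎

## 3. The specialization

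In this section the coordinates are adapted to $C$. Then $1,y,\dots,y^{d-2}$ are linearly independent in every fibre $A_K$. So they span a subbundle
$$\mathcal B=\mathcal O\oplus\mathcal O(-1)y\oplus\dots\oplus\mathcal O(2-d)y^{d-2}\subset\mathcal A,$$
and $\mathcal Q=\mathcal A/\mathcal B$ is a line bundle. Its Euler characteristic is
$$\chi(\mathcal Q)=1-g-\sum_{i=0}^{d-2}(1-i)=a,$$
so $\mathcal Q\cong\mathcal O(a-1)$. The images of $x$ in $H^0(\mathcal Q(1))$ and of $y^{d-1}$ in $H^0(\mathcal Q(d-1))$ are therefore forms
$$F,\ G\in S=k[z,w]$$
of degrees $a$ and $a+d-2$ respectively. A form may be zero, and is zero if its degree is negative.

**Lemma 3.** *The forms $F$ and $G$ have no common zero. If $a\ge1$, the coordinates are strictly adapted.*

*Proof.* By construction, $G(K)\ne0$ if and only if $\delta(K)=0$. If $G(K)=0$, the fibre of $\mathcal B$ at $K$ is the proper subalgebra $k[y]$ of $A_K$. It cannot contain $x$, because $x$ and $y$ generate $A_K$. So $F(K)\ne0$.

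If $a\geq1$, then $F$ vanishes at some $K$. There $G(K)\neq0$, so $\delta(K)=0$. ∎

**Proposition 4.** *For $t\ne0$, let $\sigma_t$ be the automorphism $(x:y:z:w)\mapsto(t^{d-1}x:ty:z:w)$. The curves $\sigma_t(C)$ extend to a flat family of curves over $\mathbb A^1$ whose fibre $C_0$ is extremal.*

*Proof.* **The family.** Put
$$\mathcal A_i=\bigoplus_{j=0}^{i}\mathcal O(-j)y^j\quad(0\le i\le d-2),\qquad \mathcal A_i=\mathcal A\quad(i\ge d-1).$$
Then $\mathcal A_i\mathcal A_j\subset\mathcal A_{i+j}$. So we can form the Rees algebra
$$\mathcal R=\bigoplus_{i\ge0}\mathcal A_i\,t^i\subset\mathcal A[t],$$
and $X=t^{d-1}x$ and $Y=ty$ are global sections of $\mathcal R(1)$.

On either chart, Lemma 3 gives functions $\alpha,\beta$ with $\alpha F+\beta G=1$. Then $1,y,\dots,y^{d-2},\ \alpha x+\beta y^{d-1}$ is a basis of $\mathcal A$, whose first $i+1$ members span $\mathcal A_i$ for $i\leq d-1$. Hence on this chart $\mathcal R$ is a free $\mathcal O[t]$-module with basis
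$$1,\ Y,\ \dots,\ Y^{d-2},\ \alpha X+\beta Y^{d-1}.\tag{2}$$

It follows that $\mathcal C=\mathbf{Spec}\,\mathcal R$ is finite and flat over $\mathbb P^1\times\mathbb A^1$. In particular it is proper and flat over $\mathbb A^1$. Each fibre $C_t$ is finite and flat over $\mathbb P^1$, so it has no isolated or embedded points.

The basis (2) also shows that $X$ and $Y$ generate $\mathcal R$ as an $\mathcal O[t]$-algebra. So $(X:Y:z:w)$ embeds $\mathcal C$ as a closed subscheme of $(\mathbb P^3\setminus M)\times\mathbb A^1$. By properness it is also closed in $\mathbb P^3\times\mathbb A^1$. Since $\mathcal R[t^{-1}]=\mathcal A[t,t^{-1}]$, we have $C_t=\sigma_t(C)$ for $t\ne0$.

**The special fibre.** The direct image of $\mathcal O_{C_0}$ on $\mathbb P^1$ is the associated graded algebra
$$\mathcal R/t\mathcal R=\bigoplus_{i=0}^{d-2}\mathcal O(-i)Y^i\ \oplus\ \mathcal Q,$$
where $\mathcal Q$ has $t$-degree $d-1$. Here $X$ and $Y^{d-1}$ lie in the last summand, where they equal $F$ and $G$. The products $X^2$, $XY$ and $Y^d$ vanish, because their $t$-degrees are at least $d$. So the restriction map
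$$S[x,y]\longrightarrow\bigoplus_nH^0(\mathcal O_{C_0}(n))=\bigoplus_{i=0}^{d-2}S\,Y^i\ \oplus\ S(a-1)$$
has as its image the sum of the first $d-1$ summands and the ideal $(F,G)$ in the last one. Its cokernel is therefore
$$\bigoplus_nH^1(\mathcal I_{C_0}(n))\cong\bigl(S/(F,G)\bigr)(a-1).$$

If $F=0$, then $X$ vanishes on $C_0$, so $C_0$ is planar. Otherwise $a\ge0$, and since $F$ and $G$ are coprime,
$$\sum_nh^1(\mathcal I_{C_0}(n))\,T^n=T^{1-a}\,\frac{(1-T^a)(1-T^{a+d-2})}{(1-T)^2}=\sum_n\rho(n)\,T^n.$$
(For $a=0$, the form $F$ is a unit and all three expressions are zero.) In both cases $C_0$ is extremal. ∎

**Proof of part (b).** Combine Lemma 1 and Proposition 4. ∎

## 4. Components containing an extremal curve

The conclusion of the next lemma is known from the structure theory of extremal curves [El, MP2]. We prove it directly.

**Lemma 5.** *A non-planar extremal curve $E$ with $a\ge1$ contains a plane curve of degree $d-1$.*

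*Proof.* Let $W$ be the four-dimensional space of linear forms. The quotient of $H^0(\mathcal O_E(n))$ by the image of the forms of degree $n$ has dimension $\rho(n)$. We first find a nonzero $s\in H^0(\mathcal O_E(1-a))$ with $\dim sW\le2$.

Suppose $a\ge2$. Since $\rho(1-a)=1$, there is a nonzero section $s$. It has negative degree, so it vanishes on $E_{\rm red}$. Hence $sW$ contains no nonzero constant. As $2-a\le0$, the space $sW$ injects into the quotient above, and $\dim sW\le\rho(2-a)\le2$.

Suppose $a=1$. Then $h^0(\mathcal O_E)=2$ and $h^0(\mathcal O_E(1))\le5$. The algebra $H^0(\mathcal O_E)$ is $k\times k$ or $k[\varepsilon]/(\varepsilon^2)$, so it has nonzero elements $s,s'$ with $ss'=0$. Their ranks as operators on $H^0(\mathcal O_E(1))$ add up to at most $5$. So one of them, say $s$, has rank at most $2$.

In both cases $s$ is killed by two independent linear forms, which define a line $L$. So $s$ gives a nonzero map $\mathcal O_L(a-1)\to\mathcal O_E$. This map is injective, because $\mathcal O_E$ has no nonzero subsheaf of finite length. Its image is the ideal of a subscheme $Z\subset E$ with Hilbert polynomial
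$$(dn+1-g)-(n+a)=(d-1)n+1-\tfrac12(d-2)(d-3).$$
Removing any isolated or embedded points of $Z$ leaves a curve of degree $d-1$ and genus at least $\frac12(d-2)(d-3)$. By Fact A, this curve is planar. ∎

**Lemma 6.** *Suppose that $C$ contains a curve $P$ of degree $d-1$ lying in the plane $x=0$, and that $C\cap M=\emptyset$. Then the coordinates are adapted to $C$.*

*Proof.* The quotient $H^0(\mathcal O_{P\cap K})$ of $A_K$ has dimension $d-1$ and is generated by $y$. So $\delta(K)\le1$. ∎

**Proof of part (a).** Suppose that some $C\in V$ satisfies (∗), and take the family given by Lemma 1 and Proposition 4. The connected group $\{\sigma_t\}$ preserves each irreducible component of $H_{d,g}$, so $C_t\in V$ for $t\ne0$. Since $V$ is closed, it contains the extremal curve $C_0$.

Conversely, suppose that $V$ contains an extremal curve $E$. By Corollary 2, it suffices to find one curve in $V$ satisfying (∗).

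*Case 1: $E$ is planar.* Then $E$ satisfies (∗) at any point off its plane.

*Case 2: $E$ is non-planar and $a\ge1$.* By Lemma 5, $E$ contains a plane curve of degree $d-1$. Choose $x$ to be the equation of its plane, and choose the other coordinates generally, so that $M$ misses $E$. These coordinates are adapted by Lemma 6, and strictly adapted by Lemma 3. So $E$ satisfies (∗) by Lemma 1.

*Case 3: $a=0$.* By Fact B, $V=H_{d,g}$. Let $C=P\cup L$, where
$$P=\{x=y^{d-1}-z^{d-1}=0\},\qquad L=\{y=x-z=0\}.$$
The scheme $P\cap L$ is one reduced point. So $C$ has degree $d$ and genus $\frac12(d-2)(d-3)=g$, and $C\in V$. It misses $M$, so the coordinates are adapted by Lemma 6. On the plane $K=\{w=0\}$, in the chart $z=1$, the minimal polynomial of $y$ is $y(y^{d-1}-1)$. This has degree $d$, so $\delta(K)=0$. Hence $C$ satisfies (∗) by Lemma 1. ∎
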